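\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Xb}{\overline{X}}

\title{A short construction of the modified Arratia flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modified Arratia flow is a system of coalescing particles on the real line in which masses add up and the diffusion rate of a particle is the reciprocal of its mass. Konarovskyi constructed it for initial mass distributions with a moment of order greater than two. We give a short proof of this theorem, which uses only real-valued martingales and needs no moment assumption. Tightness follows by comparing a particle with the average of its neighbors. The diffusion rate of the limit is recovered from an identity that is linear in the covariations. The same averages also give a short proof, and a sharpening, of the known small-time asymptotics of a particle and its mass.
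\end{abstract}

\section{Introduction}

In the Arratia flow~\cite{Arratia}, Brownian particles start from every point of the line and stick together when they meet. In the modified flow, introduced by Konarovskyi~\cite{K-AP}, the particles also carry mass, and a cluster of mass $m$ diffuses at rate $1/m$. If the initial mass distribution has no atoms, every particle starts with an infinite diffusion rate, so the existence of the system is not obvious.

Our main purpose is to give a short proof of the following existence theorem. Particles are labeled by $u\in(0,b)$, and the mass of a set of particles is the Lebesgue measure of the set of their labels.

\begin{thm}\label{thm_main}
Let $b,T>0$, and let $g:(0,b)\to\R$ be non-decreasing and right-continuous. There is a process $X(u,t)$, $u\in(0,b)$, $t\in[0,T]$, with trajectories in $D((0,b),C[0,T])$ and the following properties.
\begin{enumerate}
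\item[$(C1)$] Each $X(u,\cdot)$ is a continuous square integrable martingale in the filtration $\F_t=\sigma(X(v,s):\ v\in(0,b),\ s\leq t)$.
\item[$(C2)$] $X(\cdot,0)=g$.
\item[$(C3)$] $X(\cdot,t)$ is non-decreasing for every $t\in[0,T]$.
\item[$(C4)$] For any $u,v\in(0,b)$,
$$
\langle X(u,\cdot),X(v,\cdot)\rangle_t=\int_0^t\frac{\I_{\{\tau_{u,v}\leq s\}}}{m(u,s)}\,ds,\qquad t\in[0,T].
$$
Here $\tau_{u,v}=\inf\{t:\ X(u,t)=X(v,t)\}\wedge T$ is the meeting time, and $m(u,t)=\leb\{v:\ X(v,s)=X(u,s)\ \mbox{for some}\ s\leq t\}$ is the mass.
\end{enumerate}
\end{thm}

This is Theorem~1.1 of~\cite{K-EJP}, with its hypothesis $\int_0^b|g|^{2+\eps}du<\infty$ removed. Taking for $g$ a quantile function, one can thus start the system from any finite non-zero measure on $\R$. We call any process as in Theorem~\ref{thm_main} a \emph{flow started from $g$}, and we write $X_u=X(u,\cdot)$. Uniqueness in law is not addressed here.

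As in earlier constructions, the flow is a limit of finite systems. Two observations let us pass to the limit without controlling the diffusion rates $1/m$ or proving that the masses converge.

First, the average of the particles with labels in an interval $I$ diffuses at rate at most $1/|I|$, whatever the masses are. The average over $[u,q]$ exceeds $X_u$ by a non-negative martingale, which is uniformly small with high probability when $q$ is close to $u$. This gives tightness.

Second, integrating $(C4)$ in $v$ makes the mass disappear:
\begin{equation}\label{f_sum_rule}
\int_0^b\langle X_u,X_v\rangle_t\,dv=t.
\end{equation}
This identity is linear in the covariations, so it passes to the limit. In the limit, $X_u$ and $X_v$ are orthogonal before they meet and equal afterwards. Hence \eqref{f_sum_rule} reads $m(u,t)\,d\langle X_u\rangle_t=dt$, which gives $(C4)$.

The paper~\cite{K-EJP} also describes the behavior of a particle at small times. The estimates used for Theorem~\ref{thm_main} yield these results as well. In the next two statements $X$ is any flow started from $g$, the label $u_0\in(0,b)$ is fixed, and $\beta=\frac{1}{2\alpha+1}$.

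\begin{thm}\label{thm_LIL_1}
Let $\alpha,C>0$, and suppose that $C^{-1}|u-u_0|^{\alpha}\leq|g(u)-g(u_0)|\leq C|u-u_0|^{\alpha}$ for all $u$ near $u_0$. Put $h(t)=\left(t\ln\ln\frac1t\right)^{\beta}$. Then almost surely
$$
\varlimsup_{t\to0}\frac{m(u_0,t)}{h(t)}<\infty,\qquad
0<\varlimsup_{t\to0}\frac{|X(u_0,t)-g(u_0)|}{h(t)^{\alpha}}<\infty.
$$
\end{thm}

\begin{thm}\label{thm_LIL_2}
Let $\alpha\geq\frac12$ and $C>0$, and suppose that $|g(u)-g(u_0)|\leq C|u-u_0|^{\alpha}$ in a one-sided neighborhood of $u_0$. Then for every $\eps>0$, almost surely
$$
\lim_{t\to0}\frac{m(u_0,t)}{t^{\beta}\left(\ln\frac1t\right)^{-1-\eps}}=\infty,\qquad
\lim_{t\to0}\frac{|X(u_0,t)-g(u_0)|}{t^{\alpha\beta}\left(\ln\frac1t\right)^{\frac12+\eps}}=0.
$$
\end{thm}

Theorem~\ref{thm_LIL_1} has weaker hypotheses and a sharper conclusion than \cite[Theorem~1.3]{K-EJP}, where the bounds involve powers of $\ln\frac1t$. Theorem~\ref{thm_LIL_2} is \cite[Theorem~1.4]{K-EJP}, and we prove it by essentially the same method.

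Several constructions of the flow are known. The case $g(u)=u$, with the endpoint labels included, was treated in~\cite{K-AP} and simplified by Konarovskyi and von Renesse~\cite{KR}. The latter proof obtains tightness in the Skorohod space from a three-point inequality and from negative moments of the mass, and then shows that meeting times and masses converge. For $g\in L_{2+\eps}$, the proof in~\cite{K-EJP} builds an $L_2$-valued martingale, identifies it by restarting at positive times and using uniqueness and stability of finite systems, and finally recovers the individual trajectories. Marx~\cite{Marx} obtains the flow from systems with smooth short-range interaction. In~\cite{K-CFWD}, which treats a more general sticky-reflecting model, the limit is identified by an argument with operator-valued quadratic variations. None of these steps is needed below.

We use no result of these papers, but we borrow several ideas from them. The finite system is that of \cite[Section~2.1]{K-AP}. Enclosing a particle between two averages appears in \cite[Lemma~2.1]{K-AP} as a way to bound second moments. The computation behind \eqref{f_sum_rule} is used there to show that the center of mass is a Wiener process. Lemma~\ref{lem_pair} below is a form of \cite[Lemmas~2.3 and~2.4]{K-AP} and \cite[Lemma~4.1]{K-EJP}. Counting clusters by adding probabilities of not meeting is classical for the Arratia flow, and the squeezing argument in Lemma~\ref{lem_limits} is close to \cite[Appendix~B]{K-EJP}. What appears to be new is the use of averages for tightness and for Theorem~\ref{thm_LIL_1}, and the identification of the limit through \eqref{f_sum_rule}.

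\subsection{Organization of the article}

Section~\ref{sec_def} contains notation and two standard facts about martingales. Section~\ref{sec_finite} defines the finite system, and Section~\ref{sec_est} gives the two estimates we need. Theorem~\ref{thm_main} is proved in Section~\ref{sec_constr}. Theorems~\ref{thm_LIL_1} and~\ref{thm_LIL_2} are proved in Section~\ref{sec_asympt}, which is independent of the construction.

\section{Definitions and preliminaries}\label{sec_def}

\subsection{Notation}

For $f\in C[0,T]$, we write $\|f\|$ for the uniform norm and $\omega_\delta(f)=\sup_{|t-s|\leq\delta}|f(t)-f(s)|$. The space $D((0,b),C[0,T])$ consists of the right-continuous maps from $(0,b)$ to $C[0,T]$ that have left limits. The length of an interval $I$ is $|I|$.

Since a flow is right-continuous in the label, $X(u,t)$, $\tau_{u,v}$ and $m(u,t)$ are jointly measurable in the labels, the time and the sample point. By definition, $m(u,\cdot)$ is non-decreasing, and
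\begin{equation}\label{f_mass}
m(u,s)=\int_0^b\I_{\{\tau_{u,v}\leq s\}}\,dv\leq b,\qquad s<T.
\end{equation}

\subsection{Real-valued martingales}

We use textbook facts only~\cite{Billingsley,RY}: Doob's inequalities, the usual tightness criteria in $C[0,T]$, the theorems of Prokhorov and Skorohod, and the following properties of a continuous local martingale $M$. It can be written as $M(t)=M(0)+w(\langle M\rangle_t)$ with a Wiener process $w$, possibly on an extended probability space. It also satisfies the Burkholder--Davis--Gundy (BDG) inequality $\E\|M-M(0)\|^p\leq C_p\E\langle M\rangle_T^{p/2}$ for $p\geq1$.

\begin{lem}\label{lem_positive}
Let $M\geq0$ be a continuous martingale on $[0,T]$ with non-random $M(0)=x$. Then $M$ stays at zero after its first zero, and for $\lambda,a>0$
$$
\p\{\|M\|>\lambda\}\leq\frac{x}{\lambda},\qquad \p\{\langle M\rangle_T\geq a\}\leq\frac{x}{\sqrt a}.
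$$
\end{lem}

\begin{proof}
The first two claims follow from optional stopping and Doob's inequality. Write $M=x+w(\langle M\rangle)$. If $\langle M\rangle_T\geq a$, then $w\geq-x$ on $[0,a]$. By the reflection principle, the latter event has probability $\p\{|w(a)|\leq x\}\leq x/\sqrt a$.
\end{proof}

The next lemma is also well known (compare \cite[Section~VI.6]{JS}). We include its proof.

\begin{lem}\label{lem_bracket}
Let $(M_n,N_n)$, $n\geq1$, and $(M,N)$ be pairs of continuous square integrable martingales on one probability space, each pair in its own filtration. If $\E\|M_n-M\|^2\to0$ and $\E\|N_n-N\|^2\to0$, then $\langle M_n,N_n\rangle_t\to\langle M,N\rangle_t$ in $L_1$ for every $t$.
\end{lem}

\begin{proof}
By polarization we may assume that $N_n=M_n$ and $N=M$. Let $s_i=it/k$. For a continuous square integrable martingale $L$, put $Q_k(L)=\sum_{i<k}(L(s_{i+1})-L(s_i))^2$. By It\^o's formula,
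$$
Q_k(L)-\langle L\rangle_t=2\sum_{i<k}\int_{s_i}^{s_{i+1}}(L(s)-L(s_i))\,dL(s).
$$
The BDG and Cauchy--Schwarz inequalities now give
$$
\E|Q_k(L)-\langle L\rangle_t|\leq R_k(L):=2C_1\left(\E\,\omega_{t/k}(L)^2\cdot\E L(t)^2\right)^{1/2}.
$$
For fixed $k$ we have $Q_k(M_n)\to Q_k(M)$ in $L_1$ and $R_k(M_n)\to R_k(M)$. Hence $\varlimsup_n\E|\langle M_n\rangle_t-\langle M\rangle_t|\leq2R_k(M)$, which tends to zero as $k\to\infty$ by dominated convergence.
\end{proof}

\section{The finite system}\label{sec_finite}

\begin{prp}\label{prp_finite}
If $g$ takes finitely many values, then there is a flow started from $g$ that is constant in $u$ on each level set of $g$ and satisfies \eqref{f_sum_rule}.
\end{prp}

\begin{proof}
The level sets of $g$ are intervals $\pi_1,\dots,\pi_d$ of positive length. Take independent Wiener processes $w_1,\dots,w_d$. For each non-empty union $\pi$ of these intervals, set
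$$
W_\pi=\frac1{|\pi|}\sum_{\pi_k\subseteq\pi}\sqrt{|\pi_k|}\,w_k,\qquad\mbox{so that}\qquad
\langle W_\pi,W_{\pi'}\rangle_t=\frac{|\pi\cap\pi'|}{|\pi||\pi'|}\,t.
$$
Start with the clusters $\pi_1,\dots,\pi_d$, placed at the corresponding values of $g$. Move each cluster $\pi$ by the increments of $W_\pi$ until two clusters first meet. At this stopping time merge the clusters that share a position, and continue by the same rule. There are at most $d-1$ such times.

Let $\pi(u,s)$ be the cluster containing $u$ at time $s$, and let $X(u,s)$ be its position. The trajectories of $X$ lie in $D((0,b),C[0,T])$, properties $(C2)$ and $(C3)$ hold, and
$$
X(u,t)=g(u)+\sum_\pi\int_0^t\I_{\{\pi(u,s)=\pi\}}\,dW_\pi(s).
$$
Thus $X_u$ is a square integrable martingale in the Wiener filtration, and hence in the smaller filtration $(\F_t)$. We have $|\pi(u,s)|=m(u,s)>0$. The clusters $\pi(u,s)$ and $\pi(v,s)$ are disjoint for $s<\tau_{u,v}$ and equal for $\tau_{u,v}\leq s<T$. This gives $(C4)$. Integrating $(C4)$ in $v$ and using \eqref{f_mass}, we get \eqref{f_sum_rule}.
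\end{proof}

\section{The basic estimates}\label{sec_est}

In this section $X$ is any flow started from $g$.

\begin{lem}\label{lem_pair}
For $u<v$, $t\in(0,T]$ and $\lambda,r>0$,
\begin{align}
\p\{\|X_v-X_u\|>\lambda\}&\leq\frac{g(v)-g(u)}{\lambda},\label{f_close}\\
\p\{X(u,t)<X(v,t),\ m(u,t)\wedge m(v,t)\leq r\}&\leq(g(v)-g(u))\sqrt{r/t}.\label{f_meet}
\end{align}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem_positive} to $M=X_v-X_u$. This gives \eqref{f_close}. On the event in \eqref{f_meet}, $M$ has no zero in $[0,t]$, so $(C4)$ yields $\langle M\rangle_t=\langle X_u\rangle_t+\langle X_v\rangle_t\geq t/r$. It remains to use the last bound of Lemma~\ref{lem_positive}.
\end{proof}

\begin{lem}\label{lem_average}
Let $I=[p,q]\subset(0,b)$, $p<q$, and $\Xb_I=\frac1{|I|}\int_IX_u\,du$. Then $\Xb_I$ is a continuous square integrable martingale, $X_p\leq\Xb_I\leq X_q$, and
$$
\langle\Xb_I\rangle_t-\langle\Xb_I\rangle_s\leq\frac{t-s}{|I|},\qquad s\leq t.
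$$
\end{lem}

\begin{proof}
For $u\in I$ we have $X_p\leq X_u\leq X_q$, so $\|X_u\|\leq\|X_p\|+\|X_q\|\in L_2$. Therefore $\Xb_I$ is continuous, and by Fubini's theorem we may average the martingales $X_u$ and $X_uX_v-\langle X_u,X_v\rangle$ over $u,v\in I$. It follows that $\Xb_I$ is a square integrable martingale with
$$
\langle\Xb_I\rangle_t=\frac1{|I|^2}\int_0^t\int_I\left(\int_I\frac{\I_{\{\tau_{u,v}\leq s\}}}{m(u,s)}\,dv\right)du\,ds.
$$
By \eqref{f_mass}, the inner integral is at most $1$.
\end{proof}

\section{Construction of the flow (proof of Theorem~\ref{thm_main})}\label{sec_constr}

Let $g_n$ be the function $\lfloor ng\rfloor/n$ truncated at the levels $\pm n$. It is non-decreasing, right-continuous and takes finitely many values, and $g_n\to g$ locally uniformly on $(0,b)$. Let $X^n$ be the flow started from $g_n$ given by Proposition~\ref{prp_finite}.

\subsection{Tightness}

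\begin{lem}\label{lem_tight}
For each $u\in(0,b)$, the sequence $\{X^n_u\}$ is tight in $C[0,T]$, and $\sup_n\E\|X^n_u\|^4<\infty$.
\end{lem}

\begin{proof}
Fix a closed interval $I\subset(0,b)$. The numbers $\Xb^n_I(0)$ are bounded in $n$. By Lemma~\ref{lem_average} and the BDG inequality,
$$
\E|\Xb^n_I(t)-\Xb^n_I(s)|^4\leq C_4|I|^{-2}(t-s)^2.
$$
By Kolmogorov's criterion and Doob's inequality, both claims hold for the averages $\Xb^n_I$.

Now let $p<u<q$. Then
$$
\Xb^n_{[p,u]}\leq X^n_u\leq\Xb^n_{[u,q]}\leq X^n_q.
$$
The first two inequalities give the moment bound. The last two give $\omega_\delta(X^n_u)\leq\omega_\delta(\Xb^n_{[u,q]})+\|X^n_q-X^n_u\|$. Hence, by \eqref{f_close} and the tightness of the averages,
$$
\lim_{\delta\to0}\varlimsup_{n\to\infty}\p\{\omega_\delta(X^n_u)>2\lambda\}\leq\frac{g(q)-g(u)}{\lambda},\qquad\lambda>0.
$$
Letting $q\downarrow u$ proves tightness.
\end{proof}

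Put $U=\Q\cap(0,b)$. By the lemma, the families $(X^n_q)_{q\in U}$ are tight in the product space $C[0,T]^U$. Each of them determines $X^n$, because every level set of $g_n$ meets $U$. By the theorems of Prokhorov and Skorohod, after passing to a subsequence we may assume that all $X^n$ are defined on one probability space and that
$$
X^n_q\to Y_q\quad\mbox{in } C[0,T]\ \mbox{ a.s.},\qquad q\in U.
$$
The paths $Y_q$ are non-decreasing in $q$, and $Y_q(0)=g(q)$. For $p<q$ in $U$, $\lambda>0$ and $\delta\in(0,T)$,
\begin{align}
\p\{\|Y_q-Y_p\|>\lambda\}&\leq\frac{g(q)-g(p)}{\lambda},\label{f_Y_close}\\
\p\{Y_p\not\equiv Y_q\ \mbox{on}\ [\delta,T]\}&\leq(g(q)-g(p))\sqrt{b/\delta}.\label{f_Y_meet}
\end{align}
Indeed, for $X^n$ and $g_n$ these are \eqref{f_close} and \eqref{f_meet} with $r=b$, since clusters never split. Both events are open conditions on the pair of paths, so the bounds pass to the limit.

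\subsection{Extension to a process in $D((0,b),C[0,T])$}

For an interval $J$, let $\osc\,J=\sup\{\|Y_q-Y_p\|:\ p,q\in U\cap J\}$.

\begin{lem}\label{lem_limits}
Almost surely, for all $u\in(0,b)$, both $\osc(u-r,u)$ and $\osc(u,u+r)$ tend to zero as $r\downarrow0$.
\end{lem}

\begin{proof}
First fix $u$. The distance $\|Y_q-Y_p\|$ increases with the interval $[p,q]$, so \eqref{f_Y_close} gives
$$
\p\{\osc(u-r,u)>\lambda\}\leq\frac{g(u-)-g(u-r)}{\lambda},\qquad
\p\{\osc(u,u+r)>\lambda\}\leq\frac{g(u+r)-g(u)}{\lambda}.
$$
Both bounds tend to zero with $r$, and the oscillations are monotone in $r$. So the claim holds a.s.\ at $u$, and therefore a.s.\ at all of the countably many jumps of $g$.

To treat all continuity points at once, let $N(p,q,\delta)$ be the number of distinct functions among the restrictions $Y_v|_{[\delta,T]}$, $v\in U\cap[p,q]$, where $p<q$ are in $U$. Sum \eqref{f_Y_meet} over consecutive points of a finite subset of $U\cap[p,q]$, and let this subset increase to $U\cap[p,q]$. This gives
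$$
\E N(p,q,\delta)\leq1+(g(q)-g(p))\sqrt{b/\delta}.
$$
Fix an outcome for which $N(p,q,\delta)<\infty$ for all rational $p,q,\delta$.

Let $g$ be continuous at $u$, and let $\lambda>0$. Choose $p<u<q$ in $U$ with $g(q)-g(p)<\lambda$. Then choose a rational $\delta\in(0,T)$ such that $Y_q-Y_p<\lambda$ on $[0,\delta]$. The map $v\mapsto Y_v|_{[\delta,T]}$ is monotone and takes finitely many values on $U\cap[p,q]$. For small $r$ it is therefore constant on $U\cap(u-r,u)$ and on $U\cap(u,u+r)$. On $[0,\delta]$ all these paths lie between $Y_p$ and $Y_q$. Hence both oscillations are at most $\lambda$.
\end{proof}

After discarding a null set, we can thus define
$$
X_u=\lim_{q\downarrow u,\ q\in U}Y_q\quad\mbox{in } C[0,T],\qquad u\in(0,b).
$$
By the same lemma, $u\mapsto X_u$ is right-continuous and has left limits. Properties $(C2)$ and $(C3)$ are immediate.

\subsection{Verification of $(C1)$ and $(C4)$}

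We first show that for every $u\in(0,b)$
\begin{equation}\label{f_conv}
\E\|X^n_u-X_u\|^2\to0.
\end{equation}
For $q\in U$ with $q>u$, write $X^n_u-X_u=(X^n_u-X^n_q)+(X^n_q-Y_q)+(Y_q-X_u)$. By \eqref{f_close},
$$
\varlimsup_{n\to\infty}\p\{\|X^n_u-X_u\|>3\lambda\}\leq\frac{g(q)-g(u)}{\lambda}+\p\{\|Y_q-X_u\|>\lambda\}.
$$
Letting $q\downarrow u$ gives convergence in probability. The fourth moment bound of Lemma~\ref{lem_tight} upgrades it to \eqref{f_conv}.

Let $s<t$, and let $\Phi$ be a bounded continuous function of finitely many values of the flow at times not exceeding $s$. By \eqref{f_conv}, the equality $\E[(X^n(u,t)-X^n(u,s))\Phi(X^n)]=0$ passes to the limit. This proves $(C1)$. Lemma~\ref{lem_bracket} now applies and gives
\begin{equation}\label{f_bracket_conv}
\langle X^n_u,X^n_v\rangle_t\to\langle X_u,X_v\rangle_t\quad\mbox{in } L_1\ \mbox{ for all } u,v,t.
\end{equation}

To prove $(C4)$, fix $u$ and put
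$$
A_t=\langle X_u\rangle_t,\qquad K(v,t)=\int_0^t\I_{\{\tau_{u,v}\leq s\}}\,dA_s.
$$

\emph{Step 1: $\langle X_u,X_v\rangle=K(v,\cdot)$ a.s.\ for each $v$.} Let $\tau^n_{u,v}$ be the meeting time in $X^n$. On the event $\{t<\tau_{u,v}\}$, the difference $|X_u-X_v|$ is bounded away from zero on $[0,t]$. So \eqref{f_conv} implies $\p\{\tau^n_{u,v}\leq t<\tau_{u,v}\}\to0$. Since $\langle X^n_u,X^n_v\rangle_t=0$ for $t<\tau^n_{u,v}$, it follows from \eqref{f_bracket_conv} that $\langle X_u,X_v\rangle_t=0$ a.s.\ on $\{t<\tau_{u,v}\}$. Taking rational $t$ and using continuity, we see that $\langle X_u,X_v\rangle$ vanishes on $[0,\tau_{u,v}]$. After $\tau_{u,v}$ the two martingales coincide, by $(C3)$ and Lemma~\ref{lem_positive}. From then on $\langle X_u,X_v\rangle$ has the same increments as $A$.

\emph{Step 2: $dA_s=ds/m(u,s)$.} Each $X^n$ satisfies \eqref{f_sum_rule}. Therefore
$$
\E\left|t-\int_0^bK(v,t)\,dv\right|\leq\int_0^b\E\left|\langle X^n_u,X^n_v\rangle_t-K(v,t)\right|dv.
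$$
By \eqref{f_bracket_conv} and Step~1, the integrand tends to zero for every $v$. It is at most $\E\langle X^n_u\rangle_T+\E A_T$, which does not depend on $v$ and is bounded in $n$. By dominated convergence, the left-hand side is zero. Fubini's theorem and \eqref{f_mass} then give
$$
t=\int_0^bK(v,t)\,dv=\int_0^tm(u,s)\,dA_s\quad\mbox{a.s.}
$$
By continuity, this holds a.s.\ for all $t$ simultaneously. Since $m(u,\cdot)$ is non-decreasing, the equality forces $m(u,t)>0$ for all $t>0$. As $A$ is continuous, we conclude that $dA_s=ds/m(u,s)$.

The two steps together give $(C4)$, and Theorem~\ref{thm_main} is proved.\qed

\section{Small-time behavior (proofs of Theorems~\ref{thm_LIL_1} and~\ref{thm_LIL_2})}\label{sec_asympt}

Subtracting a constant, we may assume that $g(u_0)=0$. Put $t_n=2^{-n}$, $\psi(s)=s\ln\ln\frac1s$ and $A_t=\langle X_{u_0}\rangle_t$. The function $\psi$ is increasing near zero. The clock $A$ is continuous and strictly increasing, and $X_{u_0}=w(A)$ for a Wiener process $w$. The law of the iterated logarithm for $w$ therefore gives
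\begin{equation}\label{f_LIL}
\varlimsup_{t\to0}\frac{|X(u_0,t)|}{\sqrt{2\psi(A_t)}}=1\quad\mbox{a.s.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_LIL_1}]
Let $r_n=h(t_n)$ and $I_{n,j}=[u_0+jr_n,u_0+(j+1)r_n]$, $j\in\Z$. Fix $j$, let $n$ be large, and write $I=I_{n,j}$. By Lemma~\ref{lem_average}, $\Xb_I-\Xb_I(0)$ is a Wiener process run by a clock that is at most $t_n/r_n$ at time $t_n$. Hence
$$
\p\left\{\sup_{t\leq t_n}|\Xb_I(t)-\Xb_I(0)|>2r_n^{\alpha}\right\}\leq2\exp\left(-\frac{2r_n^{2\alpha+1}}{t_n}\right)=\frac{2}{(n\ln2)^2}.
$$
Choose an integer $k>0$ with $k^\alpha>C(C+4)$, and apply the Borel--Cantelli lemma with $j=0$ and $j=k$. Almost surely, for all large $n$ and all $t\leq t_n$,
$$
X(u_0,t)\leq\Xb_{I_{n,0}}(t)\leq(C+2)r_n^\alpha<\left(\frac{k^\alpha}{C}-2\right)r_n^\alpha\leq\Xb_{I_{n,k}}(t)\leq X(u_0+(k+1)r_n,t).
$$
The symmetric chain holds to the left of $u_0$, with $j=-1$ and $j=-k-1$. Consequently,
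$$
|X(u_0,t)|\leq(C+2)r_n^\alpha,\qquad m(u_0,t)\leq2(k+1)r_n,\qquad t\leq t_n.
$$
Since $r_n\leq2h(t)$ for $t\in(t_{n+1},t_n]$, both upper limits in the theorem are finite.

It follows that $A_t\geq t/m(u_0,t)\geq ct/h(t)$ for small $t$, with a random $c>0$. As $t\to0$, we have $\psi(ct/h(t))\sim c\,\psi(t)/h(t)=c\,h(t)^{2\alpha}$. The lower bound now follows from \eqref{f_LIL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_LIL_2}]
Let $r>0$ be small. If $m(u_0,t)<r$, then $X(u_0-r,t)<X(u_0,t)<X(u_0+r,t)$ by $(C3)$. Applying \eqref{f_meet} on the side where the hypothesis holds, we get
$$
\p\{m(u_0,t)<r\}\leq Cr^{\alpha+\frac12}t^{-\frac12}.
$$
For $t=t_n$ and $r=t_n^\beta n^{-1-\eps/2}$, this is at most $Cn^{-1-\eps/2}$. By the Borel--Cantelli lemma and the monotonicity of $m(u_0,\cdot)$, there is $c>0$ such that a.s.
$$
m(u_0,t)\geq c\,t^\beta\left(\ln\tfrac1t\right)^{-1-\eps/2}\quad\mbox{for all small } t.
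$$
This proves the first claim. Integrating $1/m(u_0,\cdot)$ gives $A_t=O\big(t^{1-\beta}(\ln\frac1t)^{1+\eps/2}\big)$, and so $\psi(A_t)=O\big(t^{1-\beta}(\ln\frac1t)^{1+\eps}\big)$. Since $1-\beta=2\alpha\beta$, the second claim follows from \eqref{f_LIL}.
\end{proof}

\end{document}
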